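\documentclass[leqno]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand\Irr{\operatorname{Irr}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Tr{\operatorname{Tr}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Schur indices and field automorphisms]{On the Schur indices of cuspidal
unipotent characters and field automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C15; Secondary 20C33, 20G40}

\begin{abstract}
Geck proved that, in good characteristic, the cuspidal unipotent characters of
$G_2(q)$, $F_4(q)$ and $E_8(q)$ have Schur index~$1$, and those of $E_7(q)$
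have Schur index at most~$2$. We give one short proof for all four types. The
difficulty lies at the defining prime~$p$. We remove it by adjoining a field
automorphism, which makes a regular semisimple element conjugate to its $p$-th
power. Neither generalized Gelfand--Graev representations nor $p$-adic
cohomology are used.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Harish-Chandra theory reduces the Schur indices of the unipotent characters of
a finite group of Lie type to those of the cuspidal ones \cite{Ge1}. For split
groups, Lusztig \cite{Lu4} showed that the index is~$1$ whenever the character
is rational-valued, and Geck \cite{Ge1} treated many of the other characters.
The cases left over in types $F_4$, $E_7$ and $E_8$ led to the following
theorem, whose assertions on Schur indices were proved by Geck \cite{Ge2} in
good characteristic. Our purpose is to give a simpler proof.

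\begin{thm}\label{main}
Let $G$ be a simple algebraic group of type $G_2$, $F_4$, $E_7$ or $E_8$,
defined over a field $\F_q$ of characteristic~$p$, with Frobenius map~$F$.
Assume that $q\geq 5$, and that $q\geq 7$ in type $E_8$; this holds whenever
$p$ is good. Let $\rho$ be a cuspidal unipotent character of $G^F$, with
character field $\Q(\rho)$.
\begin{itemize}
\item[(a)] In types $G_2$, $F_4$ and $E_8$, the Schur index of $\rho$ is~$1$.
\item[(b)] In type $E_7$, the character $\rho$ can be realized over
$\Q(\rho,\sqrt{p})$. In particular, its Schur index is at most~$2$.
\end{itemize}
\end{thm}

There are two earlier approaches. In \cite{Ge2}, one constructs rational forms
of Kawanaka's generalized Gelfand--Graev representations and then needs the
multiplicity of $\rho$ in them. This calls on unipotent classes, unipotent
supports and Green functions, and type $E_7$ needs a separate argument with
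explicit class representatives. A refinement \cite{Ge3} shows that the bound
in (b) is attained. The second approach goes back to Lusztig \cite{Lu1},
\cite{Lu4}. If $\rho$ has multiplicity $\pm1$ in a Deligne--Lusztig character
$R_w$, then $\ell$-adic cohomology shows that its local indices are trivial
away from $p$ and $\infty$, and one appeals to the Hasse principle. This is not
enough when $p$ splits in $\Q(\rho)$. Ohmori \cite{Oh} completed the
determination of the local indices by working in crystalline cohomology.

We follow Lusztig's approach, and we handle the prime $p$ by an argument on
finite groups. It has three steps.
\begin{itemize}
\item[(1)] The character $\rho$ extends to a finite group $H$ in which the
$p$-th power field automorphism becomes inner, and no new irrationality is
needed, except for $\sqrt p$ in type $E_7$.
\item[(2)] The torus of type $w$ contains a regular element $s$. We have
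$\rho(s)=\pm1$, and $s$ is conjugate to $s^p$ in~$H$.
\item[(3)] If an element is conjugate to its $p$-th power, then the $p$-local
Schur index of an irreducible character divides its value at that element.
\end{itemize}
Statement (3) is a special case of a theorem of Feit \cite{Fe}. Statement (1)
is close to results of Ruhstorfer, Schaeffer Fry, Sp\"ath and Taylor
\cite[\S7.B]{RSST}, which build on work of Dudas and Malle \cite{DM}. We prove
both directly. What seems to be new is their combination through (2).

The facts that we quote about unipotent characters are (C)--(E) in
Section~\ref{sec3} and Table~\ref{tab1}. None of them concerns Schur indices,
and no result of \cite{Ge2} is used.

\section{On the rationality of certain induced characters}\label{sec2}

In this section $H$ is any finite group. Let $\chi\in\Irr(H)$, and let $K$ be a
number field containing the values of $\chi$. For a place $v$ of $K$, write
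$m_v(\chi)$ for the Schur index of $\chi$ over the completion $K_v$. We need
two classical facts; see \cite[Corollary~10.2]{Is} and \cite[\S32]{Re}.
\begin{itemize}
\item[(A)] The index $m_v(\chi)$ divides the multiplicity of $\chi$ in every
$K_vH$-module.
\item[(B)] (Hasse principle.) If $m_v(\chi)=1$ for all places $v$, with at most
one exception, then $\chi$ can be realized over $K$.
\end{itemize}

\begin{lem}[cf.\ Feit \cite{Fe}]\label{local}
Let $p$ be a prime and let $s\in H$ be conjugate to $s^p$. Then
$\Ind_{\langle s\rangle}^H(\lambda)$ can be realized over $\Q_p$, for every
linear character $\lambda$ of $\langle s\rangle$. Consequently, if
$\chi(s)=\pm1$, then $m_v(\chi)=1$ for all $v$ above~$p$.
\end{lem}

\begin{proof}
Let $ysy^{-1}=s^p$, and let $d$ be the order of $y$. Then $s^{p^d}=s$. So
$\lambda(s)$ lies in the unramified extension $L$ of $\Q_p$ of degree $d$, and
the Frobenius automorphism $\phi$ of $L$ sends it to $\lambda(s)^p$. Hence the
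external semidirect product $A=\langle s\rangle\rtimes\langle y\rangle$ acts
$\Q_p$-linearly on $L$, with $s$ acting as multiplication by $\lambda(s)$ and
$y$ acting as $\phi$.

Over $\overline{\Q}_p$, this module is the direct sum of $d$ lines, indexed by
the embeddings of $L$. They are stable under $s$ and cyclically permuted by
$y$, and one of them affords $\lambda$. Thus $L$ affords
$\Ind_{\langle s\rangle}^A(\lambda)$. Using the natural map $A\to H$, we see
that $\Q_pH\otimes_{\Q_pA}L$ affords $\Ind_{\langle s\rangle}^H(\lambda)$.

By (A) and Frobenius reciprocity, $m_v(\chi)$ divides the multiplicity
$a_\lambda$ of each $\lambda$ in the restriction of $\chi$ to
$\langle s\rangle$. So it divides $\chi(s)=\sum_\lambda a_\lambda\lambda(s)$ in
the ring of algebraic integers.
\end{proof}

\section{Adjoining a field automorphism}\label{sec3}

From now on, $G$ is simple of type $G_2$, $F_4$, $E_7$ or $E_8$, and $q=p^f$.
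We take $G$ to be adjoint. Nothing is lost, since pulling back from the adjoint
group is a bijection on unipotent characters \cite[7.10]{DL}. This bijection
commutes with Galois conjugation, so it preserves character fields, and
realizations pull back as well.

In these types $F$ is split. So $F=F_0^f$ for a Frobenius map $F_0$ over
$\F_p$, and there is a maximal torus $T$ with $F_0(t)=t^p$ for all $t\in T$.
Each element $w$ of the Weyl group $W=N_G(T)/T$ has a representative $\dot w$
fixed by $F_0$. By Lang's theorem we can choose $g_w\in G$ with
$F(g_w)=g_w\dot w$, and we put $T_w=g_wTg_w^{-1}$. An element of $T_w$ is
\emph{regular} if no root of $T_w$ takes the value $1$ on it.

Let $X_w$ be the Deligne--Lusztig variety of Borel subgroups $B$ such that $B$
and $F(B)$ are in relative position $w$. Let $\rho$ be a cuspidal unipotent
character of $G^F$. We shall use the following standard results.
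\begin{itemize}
\item[(C)] The character $R_w$ of $\sum_i(-1)^iH^i_c(X_w,\Q_\ell)$ is
integer-valued and independent of the prime $\ell\neq p$. If $s\in T_w^F$ is
regular, then $\rho(s)=\langle\rho,R_w\rangle$. See \cite[3.3, 7.6, 7.9]{DL}.
\item[(D)] There is a number $\omega$ such that all eigenvalues of $F$ on the
$\rho$-isotypic part of any $H^i_c(X_w,\overline{\Q}_\ell)$ lie in
$\omega q^{\Z}$. It is a root of unity in types $G_2$, $F_4$, $E_8$, and it is
$\pm\sqrt{-q}$ in type $E_7$. See \cite[3.9]{Lu2} and \cite[Chapter~11]{Lu3}.
Moreover, $\Q(\rho)=\Q(\omega)$; see \cite[Table~1]{Ge1}.
\item[(E)] The character $\rho$ is invariant under $F_0$; see
\cite[Theorem~2.5]{Ma}.
\end{itemize}
We set $K=\Q(\rho)$ in types $G_2$, $F_4$, $E_8$, and $K=\Q(\rho,\sqrt p)$ in
type $E_7$. By (D), either $K=\Q$ or $K$ has no real place.

Let $\Gamma=G^F\rtimes\langle\sigma\rangle$, where $\sigma$ has infinite order
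and $\sigma g\sigma^{-1}=F_0(g)$ for $g\in G^F$. The element $\sigma^f$ is
central in $\Gamma$.

\begin{prop}\label{ext}
Suppose that $\langle\rho,R_w\rangle=\pm1$ for some $w\in W$. Then, for some
$N\geq1$, the character $\rho$ extends to a $K$-valued character of the finite
group $H=\Gamma/\langle\sigma^{fN}\rangle$.
\end{prop}

\begin{proof}
Fix $\ell\neq p$ and identify $\overline{\Q}_\ell$ with $\C$. The map $F_0$
preserves $X_w$, so $\Gamma$ acts on the dual $V^i$ of
$H^i_c(X_w,\overline{\Q}_\ell)$, with $\sigma$ acting through $F_0$. (We
dualize in order to have a left action. This only exchanges $\rho$ and its
complex conjugate, so (D) applies to $V^i$.) For $g\in G^F$ and $n\geq1$, the
map $gF_0^n$ is a Frobenius map of $X_w$. Indeed, if $g=h^{-1}F_0^n(h)$ with
$h\in G$, then translation by $h$ in the flag variety turns it into $F_0^n$.
Grothendieck's trace formula therefore gives
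\begin{equation}\label{eq1}
\sum_i(-1)^i\Tr(g\sigma^n,V^i)\in\Z\qquad(g\in G^F,\ n\geq1).
\end{equation}

By (E), $\rho$ has an extension $\chi$ to $\Gamma$. All extensions are of the
form $\chi_\nu(g\sigma^n)=\nu^n\chi(g\sigma^n)$ with $\nu\in\C^\times$. The
$\rho$-isotypic part of $V^i$ is the tensor product of a module affording
$\chi$ with a module $M^i$ for $\Gamma/G^F=\langle\sigma\rangle$. For
$\mu\in\C^\times$, let $c(\mu)$ be the alternating sum over $i$ of the
multiplicities of $\mu$ as an eigenvalue of $\sigma$ on $M^i$. Put
\[
\varepsilon=\sum_\mu c(\mu)=\langle\rho,R_w\rangle=\pm1
\qquad\mbox{and}\qquad \delta=\prod_\mu\mu^{c(\mu)}.
\]
Replacing $\chi$ by $\chi_\nu$ multiplies $\delta$ by $\nu^{-\varepsilon}$. So
we may choose $\chi$ such that $\delta=1$.

We claim that this $\chi$ is $K$-valued. The central idempotent attached to
$\rho$ lies in $KG^F$, so \eqref{eq1} yields
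\[
\chi(g\sigma^n)\sum_\mu c(\mu)\mu^n\in K\qquad(g\in G^F,\ n\geq1).
\]
Let $\tau$ be an automorphism of $\C$ fixing $K$ pointwise. Then
$\tau\circ\chi$ extends $\rho$, so it equals $\chi_\nu$ for some $\nu$. Since
$\rho$ is irreducible, for each $n$ there is some $g$ with
$\chi(g\sigma^n)\neq0$. Hence
\[
\sum_\mu c(\mu)\bigl(\nu\,\tau(\mu)\bigr)^n=\sum_\mu c(\mu)\mu^n
\qquad\mbox{for all $n\geq1$}.
\]
Distinct geometric sequences are linearly independent, so
$c(\nu\,\tau(\mu))=c(\mu)$ for all $\mu$. It follows that
$\delta=\nu^\varepsilon\tau(\delta)$. Thus $\nu=1$, which proves the claim.

Finally, $\sigma^f$ acts in $\chi$ by a scalar $z$. By (D), we have
$z\mu^f\in\omega q^\Z$ whenever $c(\mu)\neq0$. Raising to the power $c(\mu)$
and multiplying over $\mu$ gives $z^\varepsilon\in\omega^\varepsilon q^\Z$.
So $z=\eta q^b$, where $\eta$ is a root of unity, $b\in\Z$ in types $G_2$,
$F_4$, $E_8$, and $b\in\frac12+\Z$ in type $E_7$. In each case
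$\nu=p^{-b}$ lies in $K$. The extension $\chi_\nu$ is then $K$-valued, and
$\sigma^f$ acts in it by $\eta$. Take $N$ to be the order of $\eta$.
\end{proof}

\begin{prop}\label{crit}
Suppose that $\langle\rho,R_w\rangle=\pm1$ and that $T_w^F$ contains a regular
element $s$. Then $\rho$ can be realized over $K$.
\end{prop}

\begin{proof}
If $v$ is a place of $K$ above a prime $\ell\neq p$, then $m_v(\rho)=1$ by (A)
and (C). Since $K$ has at most one real place, (B) leaves only the places $v$
above $p$ to be considered.

Let $\chi\in\Irr(H)$ be the extension given by Proposition~\ref{ext}. By (C),
we have $\chi(s)=\rho(s)=\pm1$. Put $x=g_wF_0(g_w)^{-1}$. As $F_0$ commutes
with $F$ and fixes $\dot w$, we have $F(x)=g_w\dot wF_0(g_w\dot w)^{-1}=x$, that
is, $x\in G^F$. Writing $s=g_wtg_w^{-1}$ with $t\in T$, we find
\[
(x\sigma)s(x\sigma)^{-1}=xF_0(s)x^{-1}=g_wF_0(t)g_w^{-1}=s^p.
\]
By Lemma~\ref{local}, $\chi$ can be realized over $K_v$. So can its
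restriction $\rho$.
\end{proof}

\section{Simple groups of type $G_2$, $F_4$, $E_7$ and $E_8$}\label{sec4}

For each cuspidal unipotent character $\rho$, Lusztig
\cite[Theorem~2.13 and its proof]{Lu4} exhibits an element $w\in W$ with
$\langle\rho,R_w\rangle=\pm1$. Table~\ref{tab1} reproduces his list. It
specifies $w$ by its characteristic polynomial, with $\Phi_d$ denoting the
$d$-th cyclotomic polynomial. All that is left is to find regular elements in
the corresponding tori.

\begin{table}[htbp]
\caption{Elements $w$ with $\langle\rho,R_w\rangle=\pm1$ (characters are named
as in \cite[\S13.9]{Ca})}\label{tab1}
\begin{center}
$\renewcommand{\arraystretch}{1.2}
\begin{array}{cll}\hline
\mbox{Type}& w&\rho\\\hline
G_2&\Phi_6&G_2[-1],\ G_2[\theta],\ G_2[\theta^2]\\
   &\Phi_3&G_2[1]\\\hline
F_4&\Phi_{12}&F_4[\pm i],\ F_4[\theta],\ F_4[\theta^2]\\
   &\Phi_8&F_4[-1]\\
   &\Phi_6^2&F_4^I[1]\\
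   &\Phi_4^2&F_4^{II}[1]\\\hline
E_7&\Phi_{18}\Phi_2&E_7[\pm\xi]\\\hline
E_8&\Phi_{30}&E_8[-\theta],\ E_8[-\theta^2],\ E_8[\zeta^j]\ (1\leq j\leq4)\\
   &\Phi_{24}&E_8[\pm i]\\
   &\Phi_{18}\Phi_6&E_8[\theta],\ E_8[\theta^2]\\
   &\Phi_{12}^2&E_8^I[1]\\
   &\Phi_{12}\Phi_6^2&E_8[-1]\\
   &\Phi_6^4&E_8^{II}[1]\\\hline
\end{array}$
\end{center}
\end{table}

\begin{lem}\label{reg}
Let $q$ be as in Theorem~\ref{main} and $w$ as in Table~\ref{tab1}. Then
$T_w^F$ contains a regular element.
\end{lem}

\begin{proof}
Let $\Sigma$ be the root system and $\Lambda=\Z\Sigma$ the character group of
$T$. Conjugation by $g_w$ identifies $T_w^F$ with
$S=\{t\in T\mid t^q=w^{-1}(t)\}$, whose character group is
$\Lambda/(q-w)\Lambda$. Let $\Omega$ be an orbit of $\langle w,-1\rangle$ on
$\Sigma$. All roots $\alpha\in\Omega$ have the same kernel in $S$, and its index
$n$ is the order of $\alpha$ in $\Lambda/(q-w)\Lambda$. We show that
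\begin{equation}\label{eq2}
n\,|\Omega|>|\Sigma|.
\end{equation}
The sum of the numbers $1/n$ over all orbits is then less than $1$, so the
kernels cannot cover $S$.

Let $P$ be the monic polynomial of least degree $k$ with $P(w)\alpha=0$. Let
$M$ be the lattice with basis $\alpha,w\alpha,\ldots,w^{k-1}\alpha$, and let $e$
be its index in $M'=\Lambda\cap\Q M$. Since $n\alpha$ lies in $(q-w)\Lambda$, it
lies in $(q-w)M'$, and so $en\alpha\in(q-w)M$. But $M/(q-w)M$ is cyclic of order
$P(q)$, generated by $\alpha$. Therefore
\[
n\geq P(q)/e.
\]
Scale the invariant form so that short roots have square length $2$; then
$\Lambda$ is an even lattice. The Gram determinants satisfy
$e^2=\det M/\det M'$. Here $\det M\leq(\alpha,\alpha)^k$ by Hadamard's
inequality, and $\det M'\geq1$. If $k=2$, evenness gives $\det M'\geq3$.

In type $E_7$, $w$ is a Coxeter element, so its orbits on $\Sigma$ have length
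$18$ and $P\neq\Phi_2$. The table thus leaves two cases.

\emph{Case $k\geq4$.} Then $|\Omega|\geq2k\geq8$ and $e\leq16$. Also, $P$ is
divisible by one of $\Phi_8,\Phi_{12},\Phi_{18},\Phi_{24},\Phi_{30}$, so
$P(q)\geq\Phi_{12}(5)=601$. Hence $n|\Omega|>300>|\Sigma|$.

\emph{Case $k=2$.} Then $P$ is $\Phi_3$, $\Phi_4$ or $\Phi_6$, and $|\Omega|$ is
$6$, $4$ or $6$, respectively. So $|\Omega|P(q)\geq104$. The bound
$e\leq(\alpha,\alpha)/\sqrt3$ gives $e\leq3$ in type $G_2$, $e\leq2$ in type
$F_4$, and $e=1$ in type $E_8$. For $G_2$ and $F_4$, \eqref{eq2} follows from
$104/3>12$ and $104/2>48$. For $E_8$, we have $P=\Phi_6$ and $q\geq7$, so
$n|\Omega|\geq6\cdot43>240$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $w$ from Table~\ref{tab1}. By Lemma~\ref{reg} and
Proposition~\ref{crit}, $\rho$ can be realized over $K$. Its Schur index
therefore divides $[K:\Q(\rho)]$, which is $1$ in types $G_2$, $F_4$, $E_8$ and
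at most $2$ in type $E_7$.
\end{proof}

\begin{rem}
The argument also covers the characters $E_8[\pm i]$ in characteristic~$5$,
which were left open in \cite{Ge2} and are included in \cite{Oh}. For $q\geq25$
they fall under Theorem~\ref{main}. For $q=5$, note that $w$ has characteristic
polynomial $\Phi_{24}$. So only the case $k\geq4$ occurs in the proof of
Lemma~\ref{reg}, and that case requires no more than $q\geq5$.
\end{rem}

\end{document}
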